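\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vG}{\varGamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Variationally Henstock integrable selections]
{A short proof of the selection theorem for variationally Henstock
integrable multifunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candeloro, Di Piazza, Musia{\l} and Sambucini proved that a variationally
Henstock integrable multifunction with convex weakly compact values in an
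arbitrary Banach space has a variationally Henstock integrable selection,
and that all its strongly measurable selections are integrable in this
sense. We derive this theorem (Theorem \ref{main}) from a one-sided estimate
for non-negative real functions. The proof needs no Pettis integration, no
variational measures and no weak compactness. The same use of positivity
gives direct proofs of their three decomposition theorems (Theorems
\ref{decv} and \ref{dech}).
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Aumann, selections have been the main link between the
integration of multifunctions and that of functions. For each notion of
integral one wants to know whether an integrable multifunction has a
selection integrable in the same sense, and what is gained by subtracting
it. For the gauge integrals in non-separable Banach spaces these questions
were studied in \cite{DM14,CDMS16,CDMS,CDMSr,CDMS20}. A recent account is
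\cite{DS}.

The case of the variational Henstock integral was raised in
\cite[Question 3.11]{CDMS16} and settled by Candeloro, Di Piazza, Musia{\l}
and Sambucini in \cite[Theorem 5.1]{CDMS}: \emph{if
$\vG:[0,1]\to cwk(X)$ is variationally Henstock integrable, then so is every
strongly measurable selection $f$ of $\vG$, and such selections exist.}
Their proof combines four results. The multifunction $G=\vG-f$ is Pettis
integrable by the decomposition theorem of \cite{DM10}. Its image under the
R{\aa}dstr\"om embedding is Pettis integrable by the methods of \cite{CR}.
The variational measures involved are absolutely continuous by \cite{Por}.
A criterion from \cite{BDM} then gives the variational integrability of $G$,
and hence of $f$. The other proof known to us, \cite[Corollary 3.5]{CDMSr},
also rests on \cite{DM10}, \cite{Por} and \cite{BDM}.

Our main purpose is to prove this theorem without any of these results
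(Theorem \ref{main}). Let $g\geq0$ be the support function of $G$ in a fixed
direction $x^*$. On an interval $I$ with tag $t$, the error of $f$ in the
direction $x^*$ equals the error of $\vG$ plus $\int_I(g(t)-g(u))\,du$.
Since $x^*$ may be replaced by $-x^*$, an \emph{upper} bound is enough. But
$g(t)-g(u)\leq g(t)$, so the large values of $g(u)$ never have to be
controlled. From integration theory we borrow only textbook facts on real
functions, and the measurability statements we need are proved as well. The
argument applies to all closed bounded convex values.

Two ingredients are not new. Subtracting a selection, and dominating $g$ by
the width of $\vG$, is the method of Di Piazza and Musia{\l} \cite{DM10}.
The gauge is the classical one, built from open neighbourhoods of level
sets, which shows that the Henstock integral includes that of Lebesgue
\cite{DaS}. What we add is the observation that the one-sided estimate makes
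these two ingredients sufficient.

The variational decomposition \cite[Theorem 5.3]{CDMS} follows from the same
estimate (Theorem \ref{decv}). In the last section, on which Section
\ref{three} does not depend, we obtain the other two decompositions
\cite[Theorems 3.2 and 4.2]{CDMS} (Theorem \ref{dech}). There a covering
argument replaces Fremlin's characterization of the McShane integral
\cite{Fr}.

\section{Preliminary facts}

Throughout, $X$ is a real Banach space and $B_{X^*}$ is the closed unit ball
of its dual. We write $cb(X)$ for the family of non-empty closed bounded
convex subsets of $X$, with the closure of the Minkowski sum as addition,
and $cwk(X)$ for its weakly compact members. Both families are complete in
the Hausdorff distance $d_H$. Put $\|C\|=\sup_{x\in C}\|x\|$ and
$s(x^*,C)=\sup_{x\in C}x^*(x)$. The support function $s(x^*,C)$ is additive
and positively homogeneous in $C$, and
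\begin{equation}\label{hor}
d_H(C,D)=\sup_{x^*\in B_{X^*}}|s(x^*,C)-s(x^*,D)|
\end{equation}
(see \cite[Chapter II]{CV}). A \emph{multifunction} is a map
$\vG:[0,1]\to cb(X)$. Functions are regarded as multifunctions whose values
are singletons. A function $f$ is a \emph{selection} of $\vG$ if
$f(t)\in\vG(t)$ for all $t$.

Lebesgue measure and outer measure are denoted by $\lambda$ and $\lambda^*$.
The family of non-degenerate closed subintervals of $[0,1]$ is $\mcI$, and
$|I|=\lambda(I)$. A \emph{partition in} $[0,1]$ is a finite family
$\{(I_j,t_j)\}$ of non-overlapping intervals $I_j\in\mcI$ with tags
$t_j\in[0,1]$. It is a partition \emph{of} $\bigcup_jI_j$, and it is a
\emph{Perron} partition if $t_j\in I_j$ for all $j$. Given a \emph{gauge}
$\delta:[0,1]\to(0,\infty)$, it is \emph{$\delta$-fine} if
$I_j\subset(t_j-\delta(t_j),t_j+\delta(t_j))$ for all $j$. By Cousin's lemma
every $I\in\mcI$ has a $\delta$-fine Perron partition.

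We use the following properties of the Henstock--Kurzweil (HK) integral of
real functions \cite[Chapters 9 and 10]{Gor}. It is linear, it is additive
on intervals, and it extends the Lebesgue integral. An HK-integrable
function that is non-negative a.e.\ is Lebesgue integrable.

\begin{deff}
A multifunction $\vG$ is \emph{variationally Henstock integrable} if there
is a finitely additive $\Phi:\mcI\to cb(X)$, its \emph{primitive}, such that
to each $\ve>0$ there corresponds a gauge $\delta$ with
\begin{equation}\label{vh}
\sum_jd_H\bigl(\Phi(I_j),|I_j|\vG(t_j)\bigr)<\ve
\end{equation}
for all $\delta$-fine Perron partitions of $[0,1]$.
\end{deff}

By Cousin's lemma, \eqref{vh} then holds for all $\delta$-fine Perron
partitions \emph{in} $[0,1]$. Together with \eqref{hor} this gives
$(HK)\int_Is(x^*,\vG)=s(x^*,\Phi(I))$ for all $I\in\mcI$ and $x^*\in X^*$.

The next definition is needed only for the decomposition theorems.

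\begin{deff}
A multifunction $\vG$ is \emph{Henstock} (resp.\ \emph{McShane})
\emph{integrable}, with integral $C\in cb(X)$, if to each $\ve>0$ there
corresponds a gauge $\delta$ with
\begin{equation}\label{hen}
d_H\Bigl(C,\sum_j|I_j|\vG(t_j)\Bigr)<\ve
\end{equation}
for all $\delta$-fine Perron partitions (resp.\ all $\delta$-fine
partitions) of $[0,1]$. If the gauges can be chosen measurable, $\vG$ is
\emph{$\mcH$-integrable} (resp.\ \emph{$\mcM$-integrable}).

It is \emph{Birkhoff integrable}, with integral $C$, if for each $\ve>0$
some countable measurable partition of $[0,1]$ has the following property.
For every countable measurable refinement $(A_k)$ and all $t_k\in A_k$, the
series $\sum_k\lambda(A_k)\vG(t_k)$ converges unconditionally to a set
within distance $\ve$ of $C$.
\end{deff}

If $\vG$ is $cwk(X)$-valued, all these integrals and primitives are
$cwk(X)$-valued by completeness. So the definitions agree with those of
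\cite{CDMS}.

\begin{deff}
A multifunction is \emph{simple} if it is constant on each member of a
finite measurable partition of $[0,1]$. It is \emph{Bochner measurable} if
it is a.e.\ the $d_H$-limit of a sequence of simple multifunctions. Bochner
measurable functions are called \emph{strongly measurable}.
\end{deff}

\begin{lem}\label{pieces}
Let $G$ be Bochner measurable and $\ve>0$. There is a countable measurable
partition $(E_n)$ of $[0,1]$ such that $\|G\|$ is bounded on each $E_n$, and
each $E_n$ either is null or satisfies $d_H(G(t),G(u))\leq\ve$ for all
$t,u\in E_n$.
\end{lem}

\begin{proof}
Let $C_1,C_2,\dots$ list the values of a sequence of simple multifunctions
converging to $G$ a.e. The sets $\{t:d_H(G(t),C_n)\leq\ve/2\}$ are
measurable and cover $[0,1]$ up to a null set. Make them disjoint, and split
the null set according to the integer part of $\|G\|$.
\end{proof}

\section{Variationally Henstock integrable selections}\label{three}

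For $cwk(X)$-valued multifunctions the following lemma is contained in
\cite[Propositions 2.8 and 3.3]{CDMS16}. We include a proof. It consists of
a dyadic form of the usual differentiation argument, followed by successive
approximation as in \cite{KRN}.

\begin{lem}\label{meas}
A variationally Henstock integrable multifunction $\vG$ is Bochner
measurable and has a strongly measurable selection.
\end{lem}

\begin{proof}
Let $\Phi$ be the primitive. If $t$ is not a dyadic rational, let $D_n(t)$
be the closed dyadic interval of length $2^{-n}$ containing $t$. Bochner
measurability follows once we show that, for each $\eta>0$, the set $T$ of
such $t$ with $\limsup_nd_H(2^n\Phi(D_n(t)),\vG(t))>\eta$ is null. Take
$\ve$ and $\delta$ as in \eqref{vh}. Each $t\in T$ lies in a dyadic interval
$J_t$ with
\[
|J_t|<\delta(t),\qquad d_H\bigl(\Phi(J_t),|J_t|\vG(t)\bigr)>\eta|J_t|.
\]
The maximal intervals among the $J_t$ do not overlap and cover $T$. By
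\eqref{vh}, any finite number of them have total length at most $\ve/\eta$.
Hence $\lambda^*(T)\leq\ve/\eta$ for every $\ve>0$.

Lemma \ref{pieces} now provides multifunctions $\vG_n$, each constant on the
members of a countable measurable partition, with
$d_H(\vG_n,\vG)\leq2^{-n}$ outside a common null set $N$. Outside $N$ we
have $d_H(\vG_n,\vG_{n+1})<2^{1-n}$. Passing to common refinements, we can
therefore choose there, inductively, countably valued measurable selections
$f_n$ of $\vG_n$ with $\|f_{n+1}-f_n\|<2^{1-n}$. Their uniform limit $f$ is
strongly measurable, and $f(t)\in\vG(t)$ because $\vG(t)$ is closed. For
$t\in N$ choose $f(t)\in\vG(t)$ arbitrarily.
\end{proof}

The $cwk(X)$-valued case of the next result is \cite[Theorem 5.1]{CDMS}.

\begin{thm}\label{main}
Let $\vG:[0,1]\to cb(X)$ be variationally Henstock integrable. Then every
strongly measurable selection of $\vG$ is variationally Henstock integrable,
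and $\vG$ has at least one such selection.
\end{thm}

\begin{proof}
Strongly measurable selections exist by Lemma \ref{meas}. Let $f$ be any of
them, and let $\Phi$ be the primitive of $\vG$. By the same lemma,
$G:=\vG-f$ is Bochner measurable. For $x^*\in X^*$ the measurable function
$g:=s(x^*,G)=s(x^*,\vG)-x^*f$ satisfies
\[
0\leq g\leq s(x^*,\vG)+s(-x^*,\vG).
\]
The right-hand side is non-negative and HK-integrable, so it is Lebesgue
integrable, and so is $g$. We may therefore define
\begin{equation}\label{F}
F(I)(x^*):=(HK)\int_Ix^*f=s(x^*,\Phi(I))-\int_Ig,\qquad I\in\mcI.
\end{equation}
This expression is additive in $I$, linear in $x^*$, and at most
$\|\Phi(I)\|\,\|x^*\|$. Thus $F$ is a finitely additive map from $\mcI$ to
$X^{**}$.

Fix $\ve>0$. Take the sets $E_n$ given by Lemma \ref{pieces} for $G$, bounds
$M_n>0$ for $\|G\|$ on $E_n$, and open sets $U_n\subset\R$ containing $E_n$
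with
\[
\sum_nM_n\lambda(U_n\setminus E_n)<\ve.
\]
Choose $\delta$ as in \eqref{vh}, and so small that
$(t-\delta(t),t+\delta(t))\subset U_n$ for $t\in E_n$.

Let $I\in\mcI$, $t\in E_n$ and $x^*\in B_{X^*}$. Then $g(t)-g(u)\leq\ve$ for
almost all $u\in E_n$, and $g(t)-g(u)\leq g(t)\leq M_n$ for all $u$. Hence
\begin{equation}\label{key}
\int_I\bigl(g(t)-g(u)\bigr)^+du\leq\ve|I|+M_n\lambda(I\setminus E_n).
\end{equation}
By \eqref{F}, \eqref{hor} and \eqref{key},
\begin{align*}
F(I)(x^*)-|I|\,x^*f(t)
&=s(x^*,\Phi(I))-|I|\,s(x^*,\vG(t))+\int_I\bigl(g(t)-g(u)\bigr)\,du\\
&\leq d_H\bigl(\Phi(I),|I|\vG(t)\bigr)+\ve|I|+M_n\lambda(I\setminus E_n).
\end{align*}
The supremum of the left-hand side over $x^*\in B_{X^*}$ is
$\bigl\|F(I)-|I|f(t)\bigr\|$. We sum these inequalities over a $\delta$-fine
Perron partition $\{(I_j,t_j)\}$ in $[0,1]$. The intervals with tags in
$E_n$ do not overlap and lie in $U_n$, so
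\[
\sum_j\bigl\|F(I_j)-|I_j|f(t_j)\bigr\|
\leq\ve+\ve+\sum_nM_n\lambda(U_n\setminus E_n)<3\ve.
\]
Applied to partitions of a fixed $I\in\mcI$, this shows that $F(I)$ is a
norm limit of Riemann sums of $f$, and so $F(I)\in X$. Applied to partitions
of $[0,1]$, it says that $f$ is variationally Henstock integrable with
primitive $F$.
\end{proof}

We turn to the decomposition of $\vG$. As in \cite{CDMS20}, call a
multifunction $G$ \emph{positive} if, for each $x^*$, the function
$g=s(x^*,G)$ is non-negative a.e. If $G$ is also Henstock integrable, with
integral $C$, then by \eqref{hor} each $g$ is HK-integrable, hence Lebesgue
integrable, and $\int_0^1g=s(x^*,C)$. For a partition
$\mcP=\{(I_j,t_j)\}$ of $[0,1]$ and $r\geq0$ we then write
\[
g_{\mcP}=\sum_jg(t_j)1_{I_j},\qquad
\omega(r)=\sup\Bigl\{\int_Ag:\ x^*\in B_{X^*},\ \lambda(A)\leq r\Bigr\}.
\]

\begin{lem}\label{ui}
Let $G$ be positive and Henstock integrable. Suppose that for each $\ve>0$
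there is a gauge $\delta$ such that $\int_0^1(g_{\mcP}-g)^+\leq\ve$ for all
$x^*\in B_{X^*}$ and all $\delta$-fine Perron partitions $\mcP$ of $[0,1]$.
Then $\omega(r)\to0$ as $r\to0$.
\end{lem}

\begin{proof}
Given $\ve$, fix one such $\mcP$ for which $G$ also satisfies \eqref{hen}.
For all $x^*\in B_{X^*}$,
\[
\int_0^1(g-g_{\mcP})^+=\int_0^1(g-g_{\mcP})+\int_0^1(g_{\mcP}-g)^+\leq2\ve.
\]
Hence $\omega(r)\leq2\ve+r\max_j\|G(t_j)\|$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 5.3]{CDMS}}]\label{decv}
Let $\vG:[0,1]\to cb(X)$ be variationally Henstock integrable and let $f$ be
a strongly measurable selection of $\vG$. Then $\vG=f+G$, where $f$ and $G$
are variationally Henstock integrable and $G$ is Birkhoff integrable.
\end{thm}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}. Since
$d_H(C-x,D-y)\leq d_H(C,D)+\|x-y\|$, the positive multifunction $G$ is
variationally Henstock integrable with primitive $\Psi=\Phi-F$. In
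particular it is Henstock integrable. Summing \eqref{key} over a
$\delta$-fine Perron partition $\mcP$ of $[0,1]$ gives
$\int_0^1(g_{\mcP}-g)^+\leq2\ve$, so Lemma \ref{ui} applies.

Let $(A_k)$ be a countable measurable refinement of $(E_n)$ and let
$t_k\in A_k$. For a finite set $K\subset\N$ put $A_K=\bigcup_{k\in K}A_k$.
By the choice of the $E_n$,
\begin{equation}\label{bir}
\Bigl|\sum_{k\in K}\lambda(A_k)g(t_k)-\int_{A_K}g\Bigr|
\leq\ve\lambda(A_K),\qquad x^*\in B_{X^*}.
\end{equation}
Thus
$\|\sum_{k\in K}\lambda(A_k)G(t_k)\|\leq\ve\lambda(A_K)+\omega(\lambda(A_K))$,
which tends to $0$ as $\min K\to\infty$. By completeness,
$\sum_k\lambda(A_k)G(t_k)$ converges unconditionally. Letting $K$ increase
to $\N$ in \eqref{bir}, we find that its sum is within distance $\ve$ of
$\Psi([0,1])$.
\end{proof}

\section{Henstock and $\mcH$-integrable multifunctions}

In this section we use three further published results.
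\begin{itemize}
\item[(a)] The Saks--Henstock lemma \cite[Chapter 9]{Gor}. Let $g$ be a real
HK-integrable function whose Riemann sums over $\delta$-fine Perron
partitions of $[0,1]$ all lie within $\eta$ of its integral. Then, for every
$\delta$-fine Perron partition in $[0,1]$,
\begin{equation}\label{sh}
\sum_j\Bigl|g(t_j)|I_j|-(HK)\int_{I_j}g\Bigr|\leq2\eta.
\end{equation}
\item[(b)] For Banach space valued functions on $[0,1]$, Birkhoff
integrability and $\mcM$-integrability coincide (\cite{Sol},
\cite[Remark 1]{Nar}). The same holds for multifunctions, by the isometry
$C\mapsto s(\cdot,C)\in\ell_\infty(B_{X^*})$.
\item[(c)] Every $C\in cwk(X)$ has a strongly exposed point (Lindenstrauss
and Troyanski; see \cite{Bou}). That is, there are $x_0\in C$ and
$x_0^*\in B_{X^*}$ such that $z_n\in C$ and $x_0^*(z_n)\to s(x_0^*,C)$ imply
$\|z_n-x_0\|\to0$.
\end{itemize}

A Henstock integrable multifunction need not be Bochner measurable, so Lemma
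\ref{pieces} is no longer available. In its place we use the level sets of
the gauges, an idea taken from Fremlin \cite{Fr} and Naralenkov \cite{Nar}.

\begin{prop}\label{pos}
A positive Henstock integrable (resp.\ $\mcH$-integrable) multifunction
$G:[0,1]\to cb(X)$ is McShane (resp.\ Birkhoff) integrable.
\end{prop}

\begin{proof}
Let $C$ be the integral of $G$. If a gauge corresponds to $\eta$ in
\eqref{hen}, then \eqref{sh} holds for all the functions $g=s(x^*,G)$,
$x^*\in B_{X^*}$. Take such a gauge $\delta_0$ for $\eta=1$, and let $m(t)$
be the least positive integer with $1/m(t)<\delta_0(t)$. Applying \eqref{sh}
to one interval of length $1/m(t)$ containing $t$, we get
\[
|g(t)|\leq M_{m(t)},\qquad\text{where }M_m:=m(\|C\|+2).
\]

Fix $\alpha>0$. Choose $\eta_m>0$ with $\sum_{m\geq1}8M_m\eta_m<\alpha^2$,
and gauges $\delta_m$ corresponding to $\eta_m$. Let $E_{m,k}$ be the set of
$t$ such that $m(t)=m$ and $k$ is the least positive integer with
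$1/k<\delta_m(t)$. Choose open sets $U_{m,k}\supset E_{m,k}$ with
\[
\sum_{m,k}M_m\bigl(\lambda(U_{m,k})-\lambda^*(E_{m,k})\bigr)<\alpha,
\]
and put $\delta(t)=\min\{1/k,\operatorname{dist}(t,\R\setminus U_{m,k})\}$
for $t\in E_{m,k}$.

Let $\mcP=\{(I_j,t_j)\}$ be any $\delta$-fine partition of $[0,1]$, let
$x^*\in B_{X^*}$, and set $Z_j=\{u\in I_j:|g(u)-g(t_j)|>\alpha\}$. We claim
that
\begin{equation}\label{bad}
\sum_jM_{m(t_j)}\lambda(Z_j)\leq2\alpha.
\end{equation}
Let $W_m$ be the union of all $[a,b]\in\mcI$ such that
$b-a<\min\{\delta_m(a),\delta_m(b)\}$ and $|g(a)-g(b)|>\alpha$. A finite
non-overlapping family of these intervals has total length at most
$4\eta_m/\alpha$: apply \eqref{sh} first with the left and then with the
right endpoints as tags. Up to a countable set, $W_m$ is the union of the
corresponding open intervals. Each compact subset of that union has a
minimal finite subcover, which splits into two families of disjoint
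intervals. Hence $\lambda(W_m)\leq8\eta_m/\alpha$.

If $t_j\in E_{m,k}$ and $u\in Z_j\cap E_{m,k}$, then $0<|u-t_j|<1/k$, so the
interval with endpoints $u$ and $t_j$ is one of those defining $W_m$.
Therefore the measurable set $\bigcup_{t_j\in E_{m,k}}(Z_j\setminus W_m)$
lies in $U_{m,k}\setminus E_{m,k}$, and its measure is at most
$\lambda(U_{m,k})-\lambda^*(E_{m,k})$. The sum in \eqref{bad} is thus at
most $\sum_mM_m\lambda(W_m)+\alpha\leq2\alpha$, as claimed.

Put $Z=\bigcup_jZ_j$. By \eqref{bad} we have $\int_Z|g_{\mcP}|\leq2\alpha$
and, as $M_m\geq2$, also $\lambda(Z)\leq\alpha$. Moreover
$|g_{\mcP}-g|\leq\alpha$ a.e.\ outside $Z$. Since $g\geq0$ a.e., it follows
that
\[
\int_0^1(g_{\mcP}-g)^+\leq3\alpha,\qquad
\int_0^1|g_{\mcP}-g|\leq3\alpha+\omega(\alpha).
\]
The first inequality and Lemma \ref{ui} show that $\omega(\alpha)\to0$ as
$\alpha\to0$. The second and \eqref{hor} give
$d_H(C,\sum_j|I_j|G(t_j))\leq3\alpha+\omega(\alpha)$. So $G$ is McShane
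integrable.

If $G$ is $\mcH$-integrable, choose $\delta_0,\delta_1,\dots$ measurable.
Then $\delta$ is measurable, and (b) applies.
\end{proof}

\begin{rem}
For weakly compact values containing $0$, Proposition \ref{pos} is
\cite[Proposition 3.1]{CDMS}. Its validity for $cb(X)$ is left open in
\cite[Section 4]{CDMS20}.
\end{rem}

\begin{thm}[{\cite[Theorems 3.2 and 4.2]{CDMS}}]\label{dech}
For $\vG:[0,1]\to cwk(X)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\vG$ is Henstock integrable;
\item[(ii)] $\vG$ has a Henstock integrable selection, and $\vG-f$ is
McShane integrable for every such selection $f$;
\item[(iii)] $\vG-f$ is McShane integrable for some Henstock integrable
selection $f$.
\end{enumerate}
The same holds with $\mcH$ and Birkhoff in place of Henstock and McShane.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). We construct the selection as Di Piazza and Musia{\l}
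do in \cite[Theorem 3.1]{DM14}. Apply (c) to the integral $C$ of $\vG$, and
let $f(t)$ be a point of $\vG(t)$ at which $x_0^*$ attains its maximum.
Suppose that a partition satisfies \eqref{hen}, and put
$y=\sum_j|I_j|f(t_j)$. Then $\|y-z\|<\ve$ for some $z\in C$, and
\[
x_0^*(z)>x_0^*(y)-\ve=s\Bigl(x_0^*,\sum_j|I_j|\vG(t_j)\Bigr)-\ve
>s(x_0^*,C)-2\ve.
\]
By (c), $\|y-x_0\|\to0$ as $\ve\to0$, uniformly over these partitions. So
$f$ is integrable by means of the gauges of $\vG$. For any selection $f$
integrable in the same sense as $\vG$, the multifunction $\vG-f$ is positive
and integrable in that sense, and Proposition \ref{pos} applies.

(ii)$\Rightarrow$(iii) is clear. For (iii)$\Rightarrow$(i), write
$\vG=(\vG-f)+f$ and note that McShane integrability implies Henstock
integrability, while Birkhoff integrability implies $\mcH$-integrability by
(b).
\end{proof}

\end{document}
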